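# Exact products without finitely generated projectives: a proof from the icosahedron

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanda proved that a Grothendieck category with exact products and a noetherian generator need not be generated by finitely generated projective objects. We give a short direct proof of a stronger statement. The category of $\mathbb Z[A_5]$-modules, modulo those with trivial action, has exact products and a noetherian generator, and its only finitely generated projective object is zero. The reason is that $\frac15-\frac12+\frac13\neq0$.

## 1. Introduction

Djament asked whether a locally noetherian, locally coherent, or locally finitely presented Grothendieck category with exact products (axiom AB4\*) must have a generating set of finitely generated projective objects; see [MPSV, Problem 5.13]. Martini, Parra, Saorín and Virili [MPSV] gave negative answers in the last two cases. Kanda [K] settled the locally noetherian case by constructing a counterexample with a noetherian generator.

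Kanda's is the only earlier proof of that result that I know of. It has three ingredients.

1. The trace criterion [MPSV, Theorem 5.7]. For an idempotent ideal $I$ of a ring, the category of modules modulo those killed by $I$ is generated by finitely generated projectives if and only if $I$ is the trace of a set of finitely generated projective modules.
2. The ring $T=\operatorname{End}_R(R\oplus\overline R)$ of Herbera, Příhoda and Wiegand [HPW, §8], where $R$ is the local ring of a node and $\overline R$ is its normalization. One computes the conductor, an idempotent ideal of $T$, and the relevant trace ideals.
3. The classification of finitely generated torsion-free $R$-modules, which yields a list of all finitely generated projective $T$-modules.

We prove the following without any of these ingredients.

**Theorem.** *Let $G=A_5$, and let $\mathcal T$ be the class of $\mathbb ZG$-modules on which $G$ acts trivially. The Gabriel quotient*
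$$\mathcal A=(\operatorname{Mod}\mathbb ZG)/\mathcal T$$
*is a nonzero Grothendieck category that satisfies AB4\* and has a noetherian generator. Every finitely generated projective object of $\mathcal A$ is zero.*

In particular, $\mathcal A$ has no generating set of finitely generated projective objects, which gives the main theorem of [K]. Hence $\mathcal A$ is not equivalent to the category of modules over a ring or over a small preadditive category.

**What is new.** The proof replaces both the trace criterion and the classification of projective modules by one Euler characteristic computation. It uses only the basic properties of Gabriel quotients and the fact that $A_5$ is perfect and is the rotation group of the icosahedron. The conclusion is also stronger, since Kanda's category does have nonzero finitely generated projective objects (Remark 1).

**Credit.** Exactness of products in quotients of this kind goes back to Roos [R]; we include the short argument. The choice of example was suggested by two classical facts:

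- The augmentation ideal of a perfect group is idempotent (see Akasaki [A] and [LPS, §4]).
- If $G$ is finite and $Q$ is a finitely generated projective $\mathbb ZG$-module, then $\mathbb Q\otimes Q$ is free over $\mathbb QG$ (Swan [S, Theorem 8.1]).

These facts could be combined with the trace criterion to treat $\mathcal A$. I have not seen this noted, and it would rest on two substantial theorems. We use neither theorem. We borrow only the idea, familiar from proofs of Swan's theorem, of comparing ranks by reducing modulo a prime.

## 2. Conventions and standard facts

Modules are left modules. An object $P$ of a Grothendieck category is *finitely generated* if every directed family of subobjects with sum $P$ has $P$ as a member.

Let $\Lambda$ be a ring, and let $\mathcal T\subseteq\operatorname{Mod}\Lambda$ be closed under submodules, quotients, extensions and direct sums. Write $q\colon\operatorname{Mod}\Lambda\to\mathcal A=(\operatorname{Mod}\Lambda)/\mathcal T$ for the quotient functor. We use the definition of $\mathcal A$ and its basic properties [G, Chapter III].

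**(Q1)** By definition,
$$\operatorname{Hom}_{\mathcal A}(qN,qM)=\varinjlim\operatorname{Hom}_\Lambda(N',M/M'),$$
where the limit runs over submodules $N'\subseteq N$ and $M'\subseteq M$ with $N/N'\in\mathcal T$ and $M'\in\mathcal T$.

**(Q2)** $\mathcal A$ is a Grothendieck category, so it has products, and $q\Lambda$ is a generator. The functor $q$ is exact, and $qM=0$ if and only if $M\in\mathcal T$.

**(Q3)** The functor $q$ has a right adjoint $s$, and the counit $qs\to\mathrm{id}$ is an isomorphism.

## 3. Proof of the theorem

Let $G=A_5$ and $\Lambda=\mathbb ZG$, and let $\mathcal T$ be the class of modules with trivial action.

### Step 1. The category has exact products and a noetherian generator

Clearly $\mathcal T$ is closed under submodules, quotients, direct sums and products. It is also closed under extensions. Indeed, if $N$ and $M/N$ lie in $\mathcal T$ and $m\in M$, then $g\mapsto gm-m$ is a homomorphism from $G$ to the abelian group $N$. It is zero because $G$ is perfect. So (Q1)–(Q3) apply, and $\mathcal A\ne0$ because $\Lambda\notin\mathcal T$.

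Products are always left exact, so for AB4\* it suffices to show that a product of epimorphisms $f_i$ of $\mathcal A$ is an epimorphism. By (Q2) and (Q3), a morphism $f$ of $\mathcal A$ is an epimorphism if and only if $\operatorname{coker}(sf)\in\mathcal T$. The right adjoint $s$ preserves products, and products of modules are exact. Hence
$$\operatorname{coker}s\Big(\prod f_i\Big)\cong\prod\operatorname{coker}(sf_i)\in\mathcal T,$$
as required.

For a subobject $X\subseteq q\Lambda$, let $J_X\subseteq\Lambda$ be the preimage of $sX$ under the unit $\Lambda\to sq\Lambda$. Then $qJ_X=X$, by (Q2) and (Q3). So every ascending chain of subobjects of $q\Lambda$ is the image of an ascending chain of left ideals of the noetherian ring $\Lambda$. Thus the generator $q\Lambda$ is noetherian.

### Step 2. A finitely generated projective object defines a rank function

Let $P\in\mathcal A$ be finitely generated and projective. Then $P$ is a quotient, and hence a direct summand, of $(q\Lambda)^n$ for some finite $n$. The functor
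$$F(M)=\operatorname{Hom}_{\mathcal A}(P,qM)$$
from $\Lambda$-modules to abelian groups is exact and vanishes on $\mathcal T$. **It suffices to show that $F(\Lambda)=0$**, since then the inclusion $P\to(q\Lambda)^n$ is zero.

The augmentation ideal $I$ is the smallest submodule of $\Lambda$ with quotient in $\mathcal T$. The invariants $M^G$ form the largest submodule of $M$ lying in $\mathcal T$. By (Q1), the group $F(M)$ is therefore a direct summand of
$$\operatorname{Hom}_{\mathcal A}(q\Lambda,qM)^n=\operatorname{Hom}_\Lambda(I,M/M^G)^n.$$
In particular, $F(M)$ is a finitely generated abelian group whenever $M$ is one.

Let $L$ be a *lattice*, that is, a $\Lambda$-module that is free of finite rank over $\mathbb Z$. For every prime $p$, exactness of $F$ gives an exact sequence
$$0\to F(L)\xrightarrow{\ p\ }F(L)\to F(L/pL)\to0.$$
So $F(L)$ is torsion-free, and hence free of some finite rank $r(L)$. Moreover,
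$$|F(L/pL)|=p^{\,r(L)}.\tag{1}$$

Now let $H=\langle h\rangle\subseteq G$ have prime order $p$. With $x=h-1$ we have $\mathbb F_pH\cong\mathbb F_p[x]/(x^p)$. The powers of $x$ filter this $H$-module with $p$ factors, each isomorphic to the trivial module $\mathbb F_p$. Inducing to $G$, we see that $\Lambda/p\Lambda=\mathbb F_pG$ has a filtration with $p$ factors, each isomorphic to $\mathbb F_p[G/H]$. Since $F$ is exact,
$$|F(\Lambda/p\Lambda)|=|F(\mathbb F_p[G/H])|^p.$$
Together with (1), this shows that for every lattice $L$,
$$L/pL\cong\mathbb F_p[G/H]\quad\Longrightarrow\quad r(L)=\frac{r(\Lambda)}{p}.\tag{2}$$

### Step 3. The icosahedron forces the rank to vanish

Let $G$ act as the rotation group of the regular icosahedron. The surface of the icosahedron is a $2$-sphere, so its cellular chain complex gives an exact sequence of lattices
$$0\to\mathbb Z\to C_2\to C_1\to C_0\to\mathbb Z\to0.$$
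Rotations preserve orientation, so $G$ acts trivially on both copies of $\mathbb Z$, and $F$ kills them. Applying $F$ and taking ranks gives
$$r(C_0)-r(C_1)+r(C_2)=0.\tag{3}$$

The group $G$ acts transitively on the $12$ vertices, the $30$ edges and the $20$ faces. The stabilizers $H_5$, $H_2$, $H_3$ of a vertex, an edge and a face have orders $5$, $2$, $3$. The vertices form a basis of $C_0$ permuted by $G$, and the outward-oriented faces form such a basis of $C_2$. The edges, oriented arbitrarily, form a basis of $C_1$ permuted up to sign, and the signs disappear modulo $2$. Thus
$$C_0/5C_0\cong\mathbb F_5[G/H_5],\qquad C_1/2C_1\cong\mathbb F_2[G/H_2],\qquad C_2/3C_2\cong\mathbb F_3[G/H_3].$$
By (2), equation (3) becomes
$$0=\Big(\frac15-\frac12+\frac13\Big)\,r(\Lambda)=\frac{r(\Lambda)}{30}.$$
So the free abelian group $F(\Lambda)$ has rank $0$. Hence $F(\Lambda)=0$ and $P=0$. $\qquad\blacksquare$

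## 4. Remarks

These remarks are not used in the proof.

**Remark 1.** Kanda's category is the quotient of the category of right $T$-modules by the modules killed by an idempotent ideal. That ideal contains a nonzero idempotent $e$ [K, §3]. The exact functor $M\mapsto Me$ therefore vanishes on the modules that are factored out. It follows that $\operatorname{Hom}(q(eT),-)\cong s(-)e$ preserves epimorphisms. So $q(eT)$ is projective. It is a summand of the noetherian object $qT$, and it is nonzero because $eTe\neq0$. Thus the last assertion of our theorem fails for Kanda's example.

**Remark 2.** Kanda also asks whether a locally noetherian Grothendieck category with exact products can fail to have any projective generator. Our theorem concerns finitely generated projective objects and does not answer that question.
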